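\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,mdframed}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\MM}{\mathsf{MM}}
\newcommand{\To}{\tilde O}
\newcommand{\rmax}{r_{\max}}
\newcommand{\Heavy}{\textnormal{\textsc{FindHeavy}}}
\newcommand{\Light}{\textnormal{\textsc{FindLight}}}
\newcommand{\Test}{\textnormal{\textsc{Test}}}

\title{Simple Witness-Sensitive Detection of Induced Diamonds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Censor-Hillel, Even, Vassilevska Williams, and Wallheimer [ICALP 2026]: in an $n$-vertex graph with $t$ induced diamonds, one of them can be found with high probability in time $\To(\min(n^{2.425}/t^{0.25}+n^2,\,n^\omega))$.

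We also recover the two finer bounds behind this theorem. Let $r$ be the largest size of a clique containing a triangle of an induced diamond. We obtain time $\To(\MM(n,n,n\sqrt{r/t}))$ from two uniform vertex samples and three matrix products, with no color coding and no refinement of sampling vectors. We obtain time $\To((n/r)^3+nr)$ with no matrix multiplication, which removes a term from the known bound.
\end{abstract}

\section{Introduction}

A subgraph detection algorithm is \emph{witness-sensitive} if its running time drops as the number $t$ of copies of the pattern grows. For triangles, T\v{e}tek~\cite{Tet22} obtained such an algorithm by combining sampling with fast matrix multiplication. Censor-Hillel, Even, and Vassilevska Williams~\cite{CEV24} then reached time $\To(\MM(n,n,n/t))$, where $\MM(a,b,c)$ is the cost of an $a\times b$ by $b\times c$ matrix product.

Our pattern is the \emph{induced diamond}: four vertices that span exactly five edges. It can be found in $\To(n^\omega)$ time~\cite{VWWY15}, where $\omega$ is the exponent of square matrix multiplication. Censor-Hillel, Even, Vassilevska Williams, and Wallheimer~\cite{CEVW26} recently beat this bound on graphs with many diamonds. Their proof, the only one we know of, uses color coding, a colorful counting identity modulo $6$, and a framework that refines sampling vectors along a sequence of hypergraphs. It also needs a separate algorithm that clusters neighborhoods, and an extremal bound for $6$-cycles. We ask:
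\begin{center}
\emph{Is there a direct route to the same running time?}
\end{center}
We show that there is one, which uses none of these tools.

\subsection{Our Contribution}

Throughout, $G$ has $n$ vertices and $t\ge1$ induced diamonds. We reprove the main result of~\cite{CEVW26}.

\begin{theorem}[{\cite[Theorem 1.1]{CEVW26}}]\label{thm:main}
An induced diamond of $G$ can be found with high probability (w.h.p.) in time $\To(\min(n^{2.425}/t^{0.25}+n^2,\,n^\omega))$.
\end{theorem}

Following~\cite{CEVW26}, call a diamond \emph{$r$-heavy} if one of its two triangles lies in a clique of size at least $r$, and \emph{$r$-light} otherwise. Let $\rmax$ be the largest $r$ for which some diamond is $r$-heavy. Theorem~\ref{thm:main} comes from balancing two bounds. Neither algorithm needs to know $t$ or $\rmax$.

\begin{theorem}[$r$-Heavy Diamonds]\label{thm:heavy}
An induced diamond of $G$ can be found w.h.p.\ in time $\To((n/\rmax)^3+n\rmax)$, without matrix multiplication.
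\end{theorem}

\begin{theorem}[$r$-Light Diamonds]\label{thm:light}
An induced diamond of $G$ can be found w.h.p.\ in time $\To(\MM(n,n,n/y))$, where $y=\max(1,\sqrt{t/\rmax})$.
\end{theorem}

Theorem~\ref{thm:light} is Theorem~1.3 of~\cite{CEVW26}. Theorem~\ref{thm:heavy} improves their Theorem~1.2, which has the additional term $\rmax(n/\rmax)^\omega$. The only nonelementary results we use are the facts on matrix multiplication stated in Section~\ref{sec:prelim}.

\subsection{Technical Overview}

Call the two nonadjacent vertices of a diamond its \emph{tips}, and the edge between the other two its \emph{diagonal}.

\paragraph{Detecting $r$-heavy diamonds.}
Here we keep the plan of~\cite{CEVW26}: sample about $n/r$ vertices, extend sampled edges to cliques, look for an outside vertex with two neighbors in a clique, and never examine a clique twice. They select the edges to extend by a matrix product. We simply extend edges of sampled triangles, since a small clique rarely has three sampled vertices. A double count bounds the number of cliques examined in vain.

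\paragraph{Detecting $r$-light diamonds.}
The main simplification is a stronger basic test. Given vertex sets $S$ and $T$, it succeeds whenever some diamond has both tips in $T$ and \emph{one} endpoint of its diagonal in $S$. The other endpoint need not be sampled, yet the cost is only $\MM(|S|,|T|,n)$. The test uses the fact that, in a diamond-free graph, the three edges of a triangle extend to the same maximal clique. It compares random fingerprints of these cliques.

This leaves just two sample sizes to choose. As observed in~\cite{CEVW26}, the absence of large cliques forces the tips above a diagonal to be spread out. We quantify this by greedy coloring. Sorting the vertices then gives $x$ and $k$ with $xk=\tilde\Omega(\sqrt{t/\rmax})$ for which samples of sizes $n/x$ and $2n/k$ suffice.

\subsection{Related Work}

Kloks, Kratsch, and M\"uller~\cite{KKM00} detect diamonds using the fact that a graph is diamond-free exactly when every neighborhood is a disjoint union of cliques. The deterministic algorithm of~\cite{VWWY15}, adapted to a sample of vertices in~\cite{CEVW26}, recovers these cliques from neighbor counts over logarithmically many rounds. Our test uses counts of the same kind, but never recovers the cliques. It performs one random check in the style of Freivalds~\cite{Fre77}.

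Trying all unequal sampling rates comes from~\cite{CEV24,CEV25}. Lemma~\ref{lem:count} is a form of the classical bound for bipartite graphs without $4$- and $6$-cycles (see~\cite{Hoo02}), and coloring by degeneracy goes back to~\cite{SW68}. The paper~\cite{CEVW26} also proves lower bounds and further results, including ones for $4$-cycles and $4$-SUM, which we do not revisit.

\subsection*{Roadmap}
After the preliminaries in Section~\ref{sec:prelim}, Sections~\ref{sec:heavy} and~\ref{sec:light} prove Theorems~\ref{thm:heavy} and~\ref{thm:light}. Appendix~\ref{app:time} deduces Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

All diamonds are induced. We work in the word-RAM model, with $G=(V,E)$ given by its adjacency matrix $A$ and its adjacency lists.

\paragraph{Graph Theory Notation.}
Let $N(u)$ be the set of neighbors of $u$, and let $N[u]=N(u)\cup\{u\}$. For an edge $uv$, put $W(uv)=N[u]\cap N[v]$. A clique $C$ is \emph{sealed} if no vertex outside $C$ has two neighbors in $C$.

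\begin{observation}\label{obs:sealed}
\leavevmode
\begin{enumerate}[label=(\alph*),nosep]
\item If a sealed clique $C$ contains an edge $uv$, then $C=W(uv)$. Hence $C$ contains every clique through $uv$, and distinct sealed cliques share at most one vertex.
\item A maximal clique contains a triangle of a diamond if and only if it is not sealed. Hence $\rmax$ is the largest size of an unsealed maximal clique.
\end{enumerate}
\end{observation}
\begin{proof}
Part (a) holds because every common neighbor of $u$ and $v$ must lie in $C$. For (b), let $Q$ be a maximal clique. If $Q$ contains a triangle of a diamond, then the fourth vertex lies outside $Q$ and has two neighbors in it. Conversely, let $z\notin Q$ have neighbors $a,b\in Q$. By maximality $z$ has a non-neighbor $c\in Q$, and $\{a,b,c,z\}$ is a diamond.
\end{proof}

\paragraph{Matrix Multiplication.}
As in~\cite{CEVW26}, we identify $\MM(n^a,n^b,n^c)$ with $n^{\omega(a,b,c)}$, suppressing the $n^{o(1)}$ factor in the definition of the exponent. A dimension below $1$ is read as $1$. The function $\omega(a,b,c)$ is nondecreasing, symmetric, and convex~\cite{LR83}. Appendix~\ref{app:time} also uses $\omega=\omega(1,1,1)<2.372$ and $\omega(1,1,0.32)=2$~\cite{VXXZ24}. The following consequence of convexity is standard.

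\begin{claim}\label{claim:balance}
For $x,k\in[1,n]$, we have $\MM(n/x,n/k,n)=O(\MM(n,n,n/(xk)))$.
\end{claim}
\begin{proof}
Write $n/x=n^a$ and $n/k=n^b$. If $a+b\le1$, the schoolbook algorithm takes $O(n^2)$ time. Otherwise $(a,b,1)$ lies on the segment between $(1,a+b-1,1)$ and $(a+b-1,1,1)$. By symmetry and convexity, $\omega(a,b,1)\le\omega(1,1,a+b-1)$.
\end{proof}

\paragraph{Round-Robin Execution.}
Our procedures either return a diamond or fail. Each has at most two parameters, which are powers of two not exceeding $2n$. We run $\Theta(\log n)$ independent copies for every parameter choice, advance them one step at a time in turn, and stop at the first diamond. Suppose that some choice returns a diamond within time $\tau$ with probability at least $1/8$. Then the whole execution does so within time $\To(\tau)$ w.h.p. It therefore suffices to analyze one good choice.

\section{Detecting \texorpdfstring{$r$}{r}-Heavy Diamonds}\label{sec:heavy}

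In this section we prove Theorem~\ref{thm:heavy}, using the following procedure.

\begin{mdframed}[frametitle={Algorithm $\Heavy(r)$}]
Put each vertex in $S$ independently with probability $p=\min(1,16/r)$. All pairs in $S$ start unmarked. Go through all triples $\{u,v,w\}\subseteq S$. Whenever the triple is a triangle and $uv$ is unmarked, \emph{inspect} $uv$:
\begin{enumerate}[nosep]
\item Compute $W=W(uv)$, and check all pairs among any $\min(|W|,r)$ of its vertices. If two of them, $a$ and $b$, are nonadjacent, return $\{u,v,a,b\}$.
\item If $|W|<r$, then $W$ is now known to be a maximal clique. Read the adjacency lists of its vertices. As soon as some $z\notin W$ appears twice, return the diamond from the proof of Observation~\ref{obs:sealed}(b).
\item Mark all pairs in $W\cap S$.
\end{enumerate}
\end{mdframed}

The running time depends on how many sealed cliques there can be.

\begin{lemma}\label{lem:count}
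For $s\ge2$, there are $O(n/s+n^2/s^3)$ sealed cliques of size at least $s$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:heavy} using Lemma~\ref{lem:count}]
Let $r$ be the power of two with $r/2\le\rmax<r$.

First, \emph{if an inspection reaches Step 3, then $W$ is a sealed clique.} For $|W|<r$, Steps 1 and 2 have verified this. Otherwise, the $r$ checked vertices form a clique together with $u$ and $v$. A maximal clique containing them all has more than $\rmax$ vertices. By Observation~\ref{obs:sealed}, it is sealed and equals $W$.

\emph{Correctness.} Let $Q$ be an unsealed maximal clique of size $\rmax$. No edge of $Q$ lies in a sealed clique, since that clique would contain $Q$ and hence equal $Q$. So an edge of $Q$ is never marked, and inspecting it returns a diamond. The procedure thus succeeds whenever $|Q\cap S|\ge3$. This is certain if $p=1$. Otherwise $|Q\cap S|$ is binomial with mean $\mu\ge8$, and Chebyshev's inequality bounds the failure probability by $\mu/(\mu-2)^2<1/4$.

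\emph{Running time.} Sampling and going through the triples take expected time $O(n+(n/r)^3)$. An inspection takes $O(n+r^2)$ time apart from writing marks, because Step 2 reads at most $r^2$ entries inside $W$ and at most $n$ outside it. Every inspection except possibly the last produces a sealed clique with three vertices in $S$, and the marks ensure that no clique is produced twice. In particular no pair is marked twice, so all marking costs $O(|S|^2)$. The expected number of inspections is at most
\[
1+\sum_{C\text{ sealed},\ |C|\ge3}\min\bigl(1,(p|C|)^3\bigr).
\]
By Lemma~\ref{lem:count}, the cliques with $|C|\ge r$ contribute $O(n/r+n^2/r^3)$. For each power of two $2\le s<r$, those with $s\le|C|<2s$ contribute
\[
O\bigl((s/r)^3\,(n/s+n^2/s^3)\bigr)=O(n/r+n^2/r^3).
\]
The expected time is therefore
\[
\To\bigl((n+r^2)(n/r+n^2/r^3)\bigr)=\To\bigl((n/r)^3+nr\bigr),
\]
since the cross term $n^2/r$ is the geometric mean of the two terms on the right. By Markov's inequality, the procedure returns a diamond within four times its expected time with probability at least $1/2$.
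\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Let $\mathcal F$ be the family of these cliques, and let $f(v)$ count its members containing $v$. Fix $C\in\mathcal F$. Members of $\mathcal F$ through $v$ meet only in $v$, so each $v\in C$ has at least $(f(v)-1)(s-1)$ neighbors outside $C$. As $C$ is sealed, these sets of neighbors are disjoint, and
\[
\sum_{v\in C}(f(v)-1)(s-1)\le n.
\]
Hence at most $s/2$ vertices of $C$ have $f(v)>D:=1+\frac{2n}{s(s-1)}$, and at least $s/2$ have $f(v)\le D$. Counting pairs $(v,C)$ with $v\in C\in\mathcal F$ and $f(v)\le D$ gives $|\mathcal F|\cdot s/2\le nD$.
\end{proof}

\section{Detecting \texorpdfstring{$r$}{r}-Light Diamonds}\label{sec:light}

In this section we derive Theorem~\ref{thm:light} from two lemmas. The first provides the test.

\begin{lemma}\label{lem:test}
There is a procedure $\Test(S,T)$ that, for nonempty $S,T\subseteq V$, returns a diamond or fails in time $O(\MM(|S|,|T|,n))$. If some diamond has both tips in $T$ and an endpoint of its diagonal in $S$, then it returns a diamond with probability at least $1/2$.
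\end{lemma}

The second determines the sample sizes. For an edge $uv$, let $H_{uv}$ be the complement of the graph induced on $N(u)\cap N(v)$. The edges of $H_{uv}$ are exactly the pairs of tips of the diamonds with diagonal $uv$. Call a vertex $u$ \emph{$k$-rich} if, for some neighbor $v$, the graph $H_{uv}$ has a nonempty subgraph of minimum degree at least $k$.

\begin{lemma}\label{lem:rich}
There are integers $x,k\in[1,n]$ such that at least $x$ vertices are $k$-rich and
\[
t\le 2\rmax\,(xk)^2\,(1+\ln n).
\]
\end{lemma}

\subsection{Main Result: Proof of Theorem~\ref{thm:light}}

\begin{mdframed}[frametitle={Algorithm $\Light(x,k)$}]
Form each of $S,T_1,T_2$ by independent uniform draws from $V$, with $\lceil n/x\rceil$ draws for $S$ and $\lceil n/k\rceil$ draws for each $T_i$. Run $\Test(S,T_1\cup T_2)$.
\end{mdframed}

\begin{proof}[Proof of Theorem~\ref{thm:light} using Lemmas~\ref{lem:test} and~\ref{lem:rich}]
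Take $x$ and $k$ from Lemma~\ref{lem:rich} and round them down to powers of two. There are still at least $x$ vertices that are $k$-rich, and $xk=\Omega(y/\sqrt{\log n})$.

A batch of $\lceil n/j\rceil$ draws hits any fixed set of at least $j$ vertices with probability at least $1-1/e$. We use this three times, each time conditioning on the earlier draws.
\begin{enumerate}[nosep]
\item $S$ contains a $k$-rich vertex $u$. Fix a nonempty $H\subseteq H_{uv}$ of minimum degree at least $k$.
\item $T_1$ contains a vertex $a$ of $H$, which has more than $k$ vertices.
\item $T_2$ contains a neighbor $b$ of $a$ in $H$, of which there are at least $k$.
\end{enumerate}
All three events occur with probability at least $(1-1/e)^3>1/4$. In that case $\{u,v,a,b\}$ meets the condition of Lemma~\ref{lem:test}, so a diamond is returned with overall probability at least $1/8$. By Claim~\ref{claim:balance}, the time is $O(\MM(n,n,n/(xk)))=\To(\MM(n,n,n/y))$.
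\end{proof}

\subsection{The Algorithm \texorpdfstring{$\Test$}{Test}}

\begin{mdframed}[frametitle={Algorithm $\Test(S,T)$}]
\begin{enumerate}[nosep]
\item Choose a uniformly random subset $B\subseteq T$. For all $u\in S$ and $v\in V$, compute
\[h(u,v)=|N[u]\cap N[v]\cap B|.\]
\item For every edge $ua$ with $u\in S$ and $a\in T$, compute
\[\Phi(u,a)=\sum_{v\in N(u)\cap N(a)}\bigl(h(u,v)-h(u,a)\bigr).\]
\item If all these values are zero, fail. Otherwise take a pair with $\Phi(u,a)\ne0$, and find $v\in N(u)\cap N(a)$ with $h(u,v)\neq h(u,a)$. Find a vertex $b$ in exactly one of $W(uv)$ and $W(ua)$, and return $\{u,v,a,b\}$.
\end{enumerate}
\end{mdframed}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
\emph{Running time.} The matrix $h$ is the product of the $S\times B$ and $B\times V$ submatrices of $A+I$. Moreover,
\[
\Phi(u,a)=\sum_{v\in V}\bigl(A_{uv}\,h(u,v)\bigr)A_{va}\;-\;h(u,a)\sum_{v\in V}A_{uv}A_{va}.
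\]
Each of the two sums is an entry of the product of an $S\times V$ matrix and a $V\times T$ matrix. All entries have $O(\log n)$ bits. Once the pair $(u,a)$ is chosen, Step 3 takes $O(n)$ time.

\emph{The output is a diamond.} In Step 3, the vertex $v$ exists because the sum is nonzero, and $b$ exists because $h(u,v)\ne h(u,a)$. The triangle $\{u,v,a\}$ lies in both $W(uv)$ and $W(ua)$. So $b$ is a fourth vertex, adjacent to $u$ and to exactly one of $v$ and $a$.

\emph{Success probability.} Let a diamond have diagonal $uv$ with $u\in S$, and tips $a,b\in T$. Fix $B\setminus\{b\}$ and consider the effect of adding $b$ to it. The value $h(u,a)$ is unchanged, since $b\notin N[a]$. No value $h(u,\cdot)$ decreases, and $h(u,v)$ increases. As $v\in N(u)\cap N(a)$, the value $\Phi(u,a)$ strictly increases. It is therefore zero for at most one of the two equally likely choices for $b$.
\end{proof}

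\subsection{Counting Rich Vertices}

\begin{proof}[Proof of Lemma~\ref{lem:rich}]
Let $d(uv)$ be the \emph{degeneracy} of $H_{uv}$, that is, the largest minimum degree of a nonempty subgraph, or $0$ if $H_{uv}$ has no edges. We first show that
\begin{equation}\label{eq:degeneracy}
|E(H_{uv})|\le 2\rmax\, d(uv)^2.
\end{equation}
We may assume that $d=d(uv)\ge1$. Delete the vertices of $H_{uv}$ one by one, always choosing one whose current degree is at most $d$. This shows that $|E(H_{uv})|\le d\,|V(H_{uv})|$. Coloring greedily in the reverse order splits $V(H_{uv})$ into at most $d+1$ cliques of $G$.

Extend any one of these cliques, together with $u$ and $v$, to a maximal clique $Q$. Since $H_{uv}$ has an edge, $Q$ misses a common neighbor of $u$ and $v$. So $Q$ is unsealed, and $|Q|\le\rmax$. Thus $|V(H_{uv})|\le(d+1)\rmax\le2d\rmax$, which proves~\eqref{eq:degeneracy}.

Now give each vertex $u$ the value $\max_{v\in N(u)}d(uv)$, or $0$ if it is isolated. List the vertices as $u_1,\dots,u_n$ so that their values satisfy $d_1\ge\dots\ge d_n$. Let $x$ be an index $j$ that maximizes $j\,d_j$, and put $k=d_x$. Then $k\ge1$ because $t\ge1$, and $u_1,\dots,u_x$ are $k$-rich.

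Charge each edge to its later endpoint. The vertex $u_j$ is charged fewer than $j$ edges $e$, each with $d(e)\le d_j\le xk/j$. Every diamond has exactly one diagonal, so~\eqref{eq:degeneracy} gives
\[
t=\sum_{uv\in E}|E(H_{uv})|\le\sum_{j=1}^n j\cdot2\rmax\Bigl(\frac{xk}{j}\Bigr)^2\le2\rmax\,(xk)^2\,(1+\ln n).\qedhere
\]
\end{proof}

\begin{remark}
For any $r$ such that $G$ has $t_r\ge1$ diamonds that are $r$-light, the same algorithm achieves the refined bound $\To(\MM(n,n,n\sqrt{r/t_r}))$ of~\cite[Section 4.3]{CEVW26}. In the analysis, keep in $H_{uv}$ only the vertices $a$ for which $\{u,v,a\}$ lies in no $r$-clique. Its edges are then the $r$-light diamonds with diagonal $uv$, and each color class has fewer than $r$ vertices.
\end{remark}

\appendix
\section{Obtaining the Running Time in Theorem~\ref{thm:main}}\label{app:time}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the algorithms of Theorems~\ref{thm:heavy} and~\ref{thm:light} in round-robin. The second one alone gives $\To(n^\omega)$, since $y\ge1$.

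The affine function $2.372-6\kappa/11$ is at least $\omega(1,1,1-\kappa)$ at $\kappa=0$, and also at $\kappa=0.68$, where it exceeds $2$. By convexity, it is an upper bound between these points. For larger $\kappa$ the exponent is $2$. Hence
\[
\MM(n,n,n/y)\le n^{2.372}/y^{6/11}+n^2\qquad\text{for all }y\ge1.
\]
Put $r_0=n^{0.192}\,t^{1/12}$. If $\rmax\ge r_0$, Theorem~\ref{thm:heavy} gives time $\To(n^{2.424}/t^{1/4}+n^2)$. If $\rmax<r_0$, Theorem~\ref{thm:light} gives time
\[
\To\bigl(n^{2.372}(r_0/t)^{3/11}+n^2\bigr)=\To\bigl(n^{2.372+0.576/11}/t^{1/4}+n^2\bigr),
\]
and $2.372+0.576/11<2.425$.
\end{proof}

\begin{remark}
The threshold $t=n^{(3-\omega)/3}$ of~\cite{CEVW26} is also recovered. Suppose that $\omega>2$ and $t\ge n^{(3-\omega)/3+2\varepsilon}$ for a constant $\varepsilon>0$. If $\rmax\ge n^{(3-\omega)/3+\varepsilon}$, Theorem~\ref{thm:heavy} gives time $\To(n^{\omega-3\varepsilon}+n^2)$. Otherwise $y\ge n^{\varepsilon/2}$, and Theorem~\ref{thm:light} is polynomially faster than $n^\omega$ by convexity.
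\end{remark}

\begin{remark}
We used only matrix multiplication bounds that were available to~\cite{CEVW26}. Recent preprints give $\omega\le9/4$~\cite{Ope26} and $\omega(1,1,1/2)=2$~\cite{Uzn26}. With the line $9/4-\kappa/2$ and $r_0=n^{3/13}t^{1/13}$, the calculation above gives time $\To(n^{30/13}/t^{3/13}+n^2)$. This substitution applies equally to the bounds in~\cite{CEVW26}.
\end{remark}

\begin{thebibliography}{VWWY15}

\bibitem[CEV24]{CEV24}
K.~Censor-Hillel, T.~Even, and V.~Vassilevska Williams.
Fast approximate counting of cycles.
In \emph{ICALP}, 2024. arXiv:2409.19292.

\bibitem[CEV25]{CEV25}
K.~Censor-Hillel, T.~Even, and V.~Vassilevska Williams.
Output-sensitive approximate counting via a measure-bounded hyperedge oracle, or: How asymmetry helps estimate $k$-clique counts faster.
arXiv:2503.21655, 2025.

\bibitem[CEVW26]{CEVW26}
K.~Censor-Hillel, T.~Even, V.~Vassilevska Williams, and N.~Wallheimer.
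Witness-sensitive detection of induced diamonds.
In \emph{ICALP}, LIPIcs 374, Article 52, 2026. Our references are to the full version, arXiv:2605.09006.

\bibitem[Fre77]{Fre77}
R.~Freivalds.
Probabilistic machines can use less running time.
In \emph{IFIP Congress}, pages 839--842, 1977.

\bibitem[Hoo02]{Hoo02}
S.~Hoory.
The size of bipartite graphs with a given girth.
\emph{Journal of Combinatorial Theory, Series B}, 86(2):215--220, 2002.

\bibitem[KKM00]{KKM00}
T.~Kloks, D.~Kratsch, and H.~M\"uller.
Finding and counting small induced subgraphs efficiently.
\emph{Information Processing Letters}, 74(3--4):115--121, 2000.

\bibitem[LR83]{LR83}
G.~Lotti and F.~Romani.
On the asymptotic complexity of rectangular matrix multiplication.
\emph{Theoretical Computer Science}, 23(2):171--185, 1983.

\bibitem[Ope26]{Ope26}
OpenAI.
An upper bound of $9/4$ for the matrix multiplication exponent.
Preprint, github.com/openai/math, October 2026.

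\bibitem[SW68]{SW68}
G.~Szekeres and H.~S. Wilf.
An inequality for the chromatic number of a graph.
\emph{Journal of Combinatorial Theory}, 4(1):1--3, 1968.

\bibitem[T\v{e}t22]{Tet22}
J.~T\v{e}tek.
Approximate triangle counting via sampling and fast matrix multiplication.
In \emph{ICALP}, 2022.

\bibitem[Uzn26]{Uzn26}
P.~Uzna\'nski.
Rectangular matrix multiplication from polynomial products.
arXiv:2610.10494, 2026.

\bibitem[VWWY15]{VWWY15}
V.~Vassilevska Williams, J.~R. Wang, R.~Williams, and H.~Yu.
Finding four-node subgraphs in triangle time.
In \emph{SODA}, 2015.

\bibitem[VXXZ24]{VXXZ24}
V.~Vassilevska Williams, Y.~Xu, Z.~Xu, and R.~Zhou.
New bounds for matrix multiplication: from alpha to omega.
In \emph{SODA}, 2024. arXiv:2307.07970.

\end{thebibliography}

\end{document}
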